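\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[marginratio=1:1, textheight=608pt, textwidth=444pt]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\ld}{\underline{\delta}}
\newcommand{\ind}{\mathbf{1}_{x>y}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of Tsang's comparison theorem]{A short proof of Tsang's comparison theorem for Hecke eigenvalues on $\mathrm{GL}(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F30, 11F41}
\keywords{Hecke eigenvalues, symmetric cube, strong multiplicity one}

\begin{document}

\begin{abstract}
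Tsang proved that two unitary cuspidal representations $\pi_1,\pi_2$ of $\mathrm{GL}(2)$ over a number field either are twists of each other or satisfy $\abs{a_v(\pi_1)}>\abs{a_v(\pi_2)}$ on a set of places of lower Dirichlet density at least $1/16$, and at least $1/13.929$ if neither is solvable polyhedral. We deduce this, with a better second constant, from one orthogonality computation and one cubic identity. The proof needs no fourth symmetric power and no classification of $\pi_2$. A short supplement raises the second constant to $1/9$.
\end{abstract}

\maketitle

\section{Introduction}
Fix a number field $F$ and two unitary cuspidal automorphic representations $\pi_1,\pi_2$ of $\GL_2(\mathbb{A}_F)$. Let $T$ consist of the infinite places and the places where one of the two ramifies. For $v\notin T$, write $a_v(\pi_i)$ for the sum of the Satake parameters of $\pi_i$ at $v$. How often must these numbers distinguish $\pi_1$ from $\pi_2$?

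Non-isomorphic representations differ at infinitely many places, by strong multiplicity one \cite{JS81}. Ramakrishnan \cite{Ram94} replaced ``infinitely many'' by the density $\frac18$, and Walji \cite{Wal14} reached $\frac14$ for non-dihedral representations. To distinguish representations up to a twist, one compares absolute values, which leads to the sets
\[
S_*=\{v\notin T : \abs{a_v(\pi_1)}\neq\abs{a_v(\pi_2)}\},\qquad
S_*^{>}=\{v\notin T : \abs{a_v(\pi_1)}>\abs{a_v(\pi_2)}\}.
\]
Write $\ld$ for lower Dirichlet density. For pairs that are not twist-equivalent, Wong \cite{Won22} obtained $\ld(S_*)\geq\frac1{10.76}$, and Chiriac \cite{Chi17} obtained $\ld(S_*^>)\geq\frac1{16}$ in the case of non-CM holomorphic newforms with trivial character. See \cite{CJ19} for comparisons of the eigenvalues themselves. The general result on $S_*^>$ is due to Tsang \cite[Theorem 1.1]{Tsa24}. We give a short proof of it, in a slightly stronger form.

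\begin{thm}\label{thm:main}
If $\pi_1$ and $\pi_2$ are not twist-equivalent, then
\[
\ld(S_*^>)\geq\frac1{16}.
\]
If in addition $\pi_1$ is neither dihedral nor tetrahedral, then
\[
\ld(S_*^>)\geq\frac{19}{256}>\frac1{13.474}.
\]
\end{thm}

\begin{remark}
Tsang's second bound is $(2+\sqrt3)^{-2}$, rounded to $\frac1{13.929}$, and is stated for pairs in which neither representation is dihedral, tetrahedral or octahedral. It is therefore contained in Theorem \ref{thm:main}.
\end{remark}

One further inequality gives the following supplement, which plays no part in the proof of Theorem \ref{thm:main}.

\begin{thm}\label{thm:second}
If $\pi_1$ and $\pi_2$ are not twist-equivalent, then $\ld(S_*)\geq\frac18$. Suppose in addition that $\pi_1$ is neither dihedral nor tetrahedral.
\begin{enumerate}[(i)]
\item If $\pi_2$ is tetrahedral, then $\ld(S_*)>\frac1{6.11}$.
\item If $\pi_2$ is neither dihedral nor tetrahedral, then $\ld(S_*^>)\geq\frac19$ and $\ld(S_*)\geq\frac29$.
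\end{enumerate}
\end{thm}

\begin{remark}
This contains \cite[Theorem 1.2]{Tsa24}. When neither representation is solvable polyhedral, the bound for $S_*$ proved there is $\frac1{6.965}$, and $\frac29$ is recorded as a consequence of the conjectural automorphy of $\Sym^6\pi_i$.
\end{remark}

Put $x=\abs{a_v(\pi_1)}^2$ and $y=\abs{a_v(\pi_2)}^2$. We take two ideas from \cite{Tsa24}: detecting $S_*^>$ by the sign of $x(x-y)$, and bounding this function by $16$ when $\pi_1$ is tempered. Tsang treats many cases by the Cauchy--Schwarz inequality instead. That requires the orders of the poles of triple and quadruple products of adjoint lifts, which are found by decomposing the products according to the types of both representations.

We replace this analysis by two observations. First, $1\boxplus\Ad(\pi_i)$ has no repeated summand, so the mean of $x(x-y)$ is a positive integer for every pair. Second, in the one case where temperedness is not known, $x(x-y)$ becomes bounded above once we subtract a non-negative cubic in $x$ alone, and the mean of that cubic is supplied by the symmetric cube of $\pi_1$. Testing moments of Hecke eigenvalues against polynomials is an idea of Serre \cite[Appendix]{Sha94}; see also \cite{KLSW10}. As in the classical proof that $\zeta(1+it)\neq0$, we apply our inequalities at all prime powers. This removes the need for estimates towards the Ramanujan conjecture.

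Section \ref{sec:background} lists the standard results that we use, all of which are also part of the background of \cite{Tsa24}. Theorem \ref{thm:main} is proved in Section \ref{sec:main} and Theorem \ref{thm:second} in Section \ref{sec:nondihedral}. Section \ref{sec:example} recalls why $\frac1{16}$ is best possible.

\section{Notation and background}\label{sec:background}
From now on $\pi_1$ and $\pi_2$ are not twist-equivalent. All cuspidal representations that occur are unitary and unramified outside $T$.

\subsection{Means and densities}
Let $P$ be the set of pairs $(v,k)$ with $v\notin T$ and $k\geq1$. If $\sigma$ is an isobaric sum of cuspidal representations, with Langlands classes $A_v(\sigma)$, we define a function on $P$ by $a_\sigma(v,k)=\tr\bigl(A_v(\sigma)^k\bigr)$. Thus $a_{\sigma\boxplus\tau}=a_\sigma+a_\tau$. We regard
\[
x=\abs{a_{\pi_1}}^2,\qquad y=\abs{a_{\pi_2}}^2
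\]
as functions on $P$, and write $\ind$ for the indicator function of the subset of $P$ where $x>y$. For a function $f$ on $P$ and a set $S$ of finite places, put
\[
D(s,f)=\sum_{(v,k)\in P}\frac{f(v,k)}{k\,Nv^{ks}},\qquad
M(f)=\lim_{s\to1^+}\frac{D(s,f)}{-\log(s-1)},\qquad
\ld(S)=\liminf_{s\to1^+}\frac{\sum_{v\in S}Nv^{-s}}{-\log(s-1)}.
\]
We say that $f$ \emph{has a mean} if $D(s,f)$ converges absolutely for $s>1$ and the limit $M(f)$ exists and is finite. Such functions form a vector space on which $M$ is linear.

\begin{lem}\label{lem:density}
Let $f$ be a real function with a mean, and let $c>0$. If $f\leq c\,\ind$ on $P$, then $\ld(S_*^>)\geq M(f)/c$.
\end{lem}
\begin{proof}
For $s>1$ we have
\[
D(s,f)\leq c\sum_{v\in S_*^>}Nv^{-s}+c\sum_{v\notin T}\sum_{k\geq2}Nv^{-k},
\]
and the double sum is finite. Divide by $-\log(s-1)$ and let $s\to1^+$.
\end{proof}

\subsection{Rankin--Selberg \texorpdfstring{$L$}{L}-functions}
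Let $\sigma$ and $\tau$ be cuspidal representations of $\GL_m(\mathbb{A}_F)$ and $\GL_n(\mathbb{A}_F)$. Unitarity gives $A_v(\widetilde\tau)=A_v(\tau)^{-1}=\overline{A_v(\tau)}$ as conjugacy classes. The series $D(s,a_\sigma\overline{a_\tau})$ is therefore the logarithm of the Euler product $L^T(s,\sigma\times\widetilde\tau)$, and it converges absolutely for $s>1$ \cite{JS81}. At $s=1$ this $L$-function has a simple pole if $\sigma\simeq\tau$, and a finite non-zero value otherwise \cite{JS81,Sha81}. Hence
\begin{equation}\label{eq:orth}
M(a_\sigma\overline{a_\tau})=
\begin{cases}
1&\text{if }\sigma\simeq\tau,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{Adjoint lift and symmetric cube}\label{subsec:lifts}
A cuspidal representation $\pi$ of $\GL_2(\mathbb{A}_F)$ is \emph{dihedral} if it is induced from a Hecke character of a quadratic extension. It is \emph{tetrahedral} or \emph{octahedral} if it is attached to a representation of the Weil group with projective image $A_4$ or $S_4$ respectively. These are the \emph{solvable polyhedral} representations. Their two Satake parameters at $v$ have the same absolute value, which is $1$ because the central character is unitary.

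We use the following three theorems.
\begin{enumerate}[(A)]
\item (Gelbart--Jacquet \cite{GJ78}.) The adjoint lift $\Ad(\pi)$ is an automorphic representation of $\GL_3(\mathbb{A}_F)$ and an isobaric sum of unitary cuspidal representations. It is cuspidal unless $\pi$ is dihedral.
\item (Ramakrishnan \cite[Section 4.1]{Ram00}.) If $\Ad(\pi)\simeq\Ad(\pi')$, then $\pi$ and $\pi'$ are twist-equivalent.
\item (Kim--Shahidi \cite[Theorem B]{KS02}.) The symmetric cube $\Sym^3\pi$ is an automorphic representation of $\GL_4(\mathbb{A}_F)$. It is cuspidal unless $\pi$ is dihedral or tetrahedral.
\end{enumerate}
Let $\alpha,\beta$ be the eigenvalues of $A_v(\pi)^k$. Then $\abs{\alpha\beta}=1$ and $\overline{\alpha+\beta}=\alpha^{-1}+\beta^{-1}$. At $(v,k)$ the functions $a_{\Ad(\pi)}$ and $a_{\Sym^3\pi}$ take the values $\alpha/\beta+1+\beta/\alpha$ and $\alpha\beta(\alpha+\beta)(\alpha/\beta+\beta/\alpha)$. Therefore
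\begin{equation}\label{eq:lifts}
\abs{a_\pi}^2=1+a_{\Ad(\pi)},\qquad
\abs{a_{\Sym^3\pi}}^2=\abs{a_\pi}^2\bigl(\abs{a_\pi}^2-2\bigr)^2.
\end{equation}

\section{Arbitrary \texorpdfstring{$\pi_1$ and $\pi_2$}{pairs}}\label{sec:main}
The following lemma is the only information about $\pi_2$ that Theorem \ref{thm:main} requires.

\begin{lem}\label{lem:gap}
The function $x(x-y)$ has a mean, and $M(x(x-y))\geq1$.
\end{lem}
\begin{proof}
Let $C_i$ be the multiset of cuspidal summands of $1\boxplus\Ad(\pi_i)$, given by (A). By \eqref{eq:lifts},
\[
x=\sum_{\sigma\in C_1}a_\sigma,\qquad y=\sum_{\sigma\in C_2}a_\sigma.
\]
No member of $C_i$ is repeated. For a member of degree at least $2$, this is because $\Ad(\pi_i)$ has degree $3$. For a character $\chi$, two applications of \eqref{eq:orth} show that its multiplicity is
\[
M\bigl(\abs{a_{\pi_i}}^2\,\overline{a_\chi}\bigr)=M\bigl(a_{\pi_i}\overline{a_{\pi_i\otimes\chi}}\bigr)\leq1.
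\]
As $x-y$ is real, \eqref{eq:orth} now gives $M(x(x-y))=\abs{C_1}-\abs{C_1\cap C_2}$. If this were zero, we would have $C_1\subseteq C_2$, and then $C_1=C_2$ because the degrees in each set add up to $4$. By (B), this is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $x,y\geq0$, we have
\begin{equation}\label{eq:sign}
x(x-y)\leq x^2\,\ind.
\end{equation}

\textbf{Case 1: $\pi_1$ is dihedral or tetrahedral.}
The Satake parameters of $\pi_1$ have absolute value $1$, so $x\leq4$ and $x(x-y)\leq16\cdot\ind$. Lemmas \ref{lem:density} and \ref{lem:gap} give $\ld(S_*^>)\geq\frac1{16}$.

\textbf{Case 2: $\pi_1$ is neither dihedral nor tetrahedral.}
By (A) and (C), the representations $\pi_1$, $\Ad(\pi_1)$ and $\Sym^3\pi_1$ are cuspidal. By \eqref{eq:orth} and \eqref{eq:lifts}, each of $x$, $(x-1)^2$ and $x(x-2)^2$ has mean $1$. Thus
\begin{equation}\label{eq:moments}
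M(x)=1,\qquad M(x^2)=2,\qquad M(x^3)=5,
\end{equation}
and the non-negative function $x(3x-4)^2=9x^3-24x^2+16x$ has mean $45-48+16=13$. From \eqref{eq:sign} and the identity
\[
32x^2-x(3x-4)^2=256-(x-4)^2(9x+16)
\]
we obtain
\[
32\,x(x-y)-x(3x-4)^2\leq256\cdot\ind.
\]
By Lemma \ref{lem:gap}, the left-hand side has mean at least $32-13=19$. Lemma \ref{lem:density} gives $\ld(S_*^>)\geq\frac{19}{256}$, which also exceeds $\frac1{16}$.
\end{proof}

\section{Neither \texorpdfstring{$\pi_1$ nor $\pi_2$}{representation} is dihedral}\label{sec:nondihedral}
Theorem \ref{thm:second} uses the mixed moments of degree three as well. For these we need \cite[Theorem A]{KS02}: if $\sigma$ and $\tau$ are cuspidal representations of $\GL_2(\mathbb{A}_F)$ and $\GL_3(\mathbb{A}_F)$, then there is an isobaric sum $\sigma\boxtimes\tau$ of unitary cuspidal representations with Langlands classes $A_v(\sigma)\otimes A_v(\tau)$ for $v\notin T$. Put $\varepsilon_i=1$ if $\pi_i$ is tetrahedral, and $\varepsilon_i=0$ otherwise.

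\begin{lem}\label{lem:mixed}
If neither $\pi_1$ nor $\pi_2$ is dihedral, then the following means exist and satisfy
\begin{enumerate}[(i)]
\item $M(x)=M(y)=M(xy)=1$ and $M(x^2)=M(y^2)=2$;
\item $M(x^3)=5+\varepsilon_1$ and $M(y^3)=5+\varepsilon_2$;
\item $M(x^2y)\geq2$ and $M(xy^2)\geq2$.
\end{enumerate}
\end{lem}
\begin{proof}
The representations $1$, $\Ad(\pi_1)$ and $\Ad(\pi_2)$ are cuspidal and distinct, so (i) follows from \eqref{eq:orth} and \eqref{eq:lifts}. By symmetry, it suffices to prove the first assertion in each of (ii) and (iii).

If $\varepsilon_1=0$, then $M(x^3)=5$ by \eqref{eq:moments}. If $\varepsilon_1=1$, the ratio of the eigenvalues of $A_v(\pi_1)^k$ is a root of unity of order $1$, $2$ or $3$, so $x$ takes only the values $4$, $0$ and $1$. Then $x^3=5x^2-4x$, which has mean $6$.

Let $\Pi=\pi_2\boxtimes\Ad(\pi_1)$. By \eqref{eq:orth}, the mean of $\abs{a_\Pi}^2=(x-1)^2y$ is the sum of the squares of the multiplicities of the cuspidal summands of $\Pi$, so it is at least $1$. Hence $x^2y=(x-1)^2y+2xy-y$ has mean at least $2$.
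\end{proof}

\begin{thm}\label{thm:detailed}
If neither $\pi_1$ nor $\pi_2$ is dihedral, then
\[
\ld(S_*^>)\geq\frac1{r^2},\qquad\text{where } r=3+\frac{5\varepsilon_1+3\varepsilon_2}{8}.
\]
\end{thm}
\begin{proof}
Put $u=x-y$ and $f=3r^2u+6ru^2-(5x+3y)u^2$. Lemma \ref{lem:mixed} gives $M(u)=0$, $M(u^2)=2$ and
\[
M\bigl((5x+3y)u^2\bigr)=M(5x^3-7x^2y-xy^2+3y^3)\leq24+5\varepsilon_1+3\varepsilon_2=8r.
\]
Thus $M(f)\geq4r$. Since $5x+3y\geq\max(-3u,5u)$, we have
\[
f\leq
\begin{cases}
3u(u+r)^2\leq0&\text{where }u\leq0,\\
4r^3-(u-r)^2(5u+4r)\leq4r^3&\text{where }u>0.
\end{cases}
\]
Now apply Lemma \ref{lem:density} with $c=4r^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
The set $S_*$ is the disjoint union of the sets $S_*^>$ for the pairs $(\pi_1,\pi_2)$ and $(\pi_2,\pi_1)$. As in \cite{Tsa24}, we add the lower bounds for these two sets. Theorem \ref{thm:main} gives $\frac1{16}+\frac1{16}$ in general. Theorem \ref{thm:detailed} gives $(\frac8{27})^2+(\frac8{29})^2>\frac1{6.11}$ in case (i), and $\frac19+\frac19$ in case (ii).
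\end{proof}

\section{Example}\label{sec:example}
Tsang \cite[Section 6.1]{Tsa24} observed that $\frac1{16}$ is attained by a tetrahedral pair constructed by Walji \cite[Section 4.5]{Wal14}. The two $A_4$-extensions of $F$ attached to this pair intersect in their common cubic subfield. The Galois group of their compositum consists of the $48$ pairs $(g_1,g_2)\in A_4\times A_4$ whose entries have the same image in $\mathbb{Z}/3\mathbb{Z}$. We have $x>y$ only for the three pairs in which $g_1=1$ and $g_2$ has order $2$, so $S_*^>$ has density $\frac3{48}=\frac1{16}$ by Chebotarev's theorem. In this example $x(x-y)=16\cdot\ind$ identically, so Case 1 of our proof loses nothing.

\begin{thebibliography}{KLSW10}

\bibitem[Chi17]{Chi17}
L.~Chiriac, \emph{Comparing Hecke eigenvalues of newforms}, Arch. Math. \textbf{109} (2017); arXiv:1707.00634.

\bibitem[CJ19]{CJ19}
L.~Chiriac and A.~Jorza, \emph{Comparing Hecke coefficients of automorphic representations}, Trans. Amer. Math. Soc. \textbf{372} (2019); arXiv:1802.05684.

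\bibitem[GJ78]{GJ78}
S.~Gelbart and H.~Jacquet, \emph{A relation between automorphic representations of $\GL(2)$ and $\GL(3)$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{11} (1978), 471--542.

\bibitem[JS81]{JS81}
H.~Jacquet and J.~A. Shalika, \emph{On Euler products and the classification of automorphic representations I} and \emph{On Euler products and the classification of automorphic forms II}, Amer. J. Math. \textbf{103} (1981), 499--558 and 777--815.

\bibitem[KS02]{KS02}
H.~H. Kim and F.~Shahidi, \emph{Functorial products for $\GL_2\times\GL_3$ and the symmetric cube for $\GL_2$}, with an appendix by C.~J. Bushnell and G.~Henniart, Ann. of Math. (2) \textbf{155} (2002), 837--893.

\bibitem[KLSW10]{KLSW10}
E.~Kowalski, Y.-K. Lau, K.~Soundararajan and J.~Wu, \emph{On modular signs}, Math. Proc. Cambridge Philos. Soc. \textbf{149} (2010), 389--411.

\bibitem[Ram94]{Ram94}
D.~Ramakrishnan, \emph{A refinement of the strong multiplicity one theorem for $\GL(2)$}, Invent. Math. \textbf{116} (1994), 645--649.

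\bibitem[Ram00]{Ram00}
D.~Ramakrishnan, \emph{Modularity of the Rankin--Selberg $L$-series, and multiplicity one for $\mathrm{SL}(2)$}, Ann. of Math. (2) \textbf{152} (2000), 45--111.

\bibitem[Sha81]{Sha81}
F.~Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. \textbf{103} (1981), 297--355.

\bibitem[Sha94]{Sha94}
F.~Shahidi, \emph{Symmetric power $L$-functions for $\GL(2)$}, in Elliptic curves and related topics, CRM Proc. Lecture Notes \textbf{4}, Amer. Math. Soc., 1994, 159--182.

\bibitem[Tsa24]{Tsa24}
K.~M. Tsang, \emph{Comparing Hecke eigenvalues for pairs of automorphic representations for $\GL(2)$}, arXiv:2408.01643.

\bibitem[Wal14]{Wal14}
N.~Walji, \emph{Further refinement of strong multiplicity one for $\GL(2)$}, Trans. Amer. Math. Soc. \textbf{366} (2014), 4987--5007.

\bibitem[Won22]{Won22}
P.-J. Wong, \emph{Refinements of strong multiplicity one for $\GL(2)$}, Math. Res. Lett. \textbf{29} (2022); arXiv:2203.10436.

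\end{thebibliography}

\end{document}
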